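\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\d{\partial}
\def\la{\lambda}
\def\st{\;|\;}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
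\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\cur}{Cur}
\DeclareMathOperator{\vir}{Vir}
\DeclareMathOperator{\der}{Der}

\begin{document}

\title[Modules over finite Lie conformal superalgebras]
{Classification of finite irreducible modules over finite Lie conformal superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Chiral fields whose operator product expansions close linearly span a Lie
conformal superalgebra, and a multiplet of fields on which they act linearly
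is a module over it \cite{K2}. In the purely even case D'Andrea and Kac
\cite{DK} classified the finite simple and semisimple algebras and proved
conformal versions of the theorems of Lie and of Cartan--Jacobson. These two
theorems describe the finite irreducible modules over every finite Lie
conformal algebra.

For superalgebras, the simple objects were classified by Fattori and Kac
\cite{FK}, and the semisimple ones by Fattori, Kac and Retakh \cite{FKR}. The
finite irreducible modules over the simple ones were found family by family in
\cite{CK,CL,BKLR,BKL1,BKL2,MZ,BC}. Outside the simple case they are known only
for particular algebras, see for instance \cite{CHS,WY,X}. Even the solvable
case, which was posed as a problem in \cite{FKR}, has stayed open. Lie's
theorem fails there, and the partial results of \cite[Section~7]{FKR}
determine neither the modules nor their ranks.

In this paper we classify the finite irreducible modules over an
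\emph{arbitrary} finite Lie conformal superalgebra $R$
(Theorem~\ref{main}). The non-trivial ones fall into two classes. Those of the
first class are pulled back from a quotient of $R$ which is simple of Cartan
type or is $K_4$, so they are on the known lists. All the others are induced
from finite-dimensional modules. We construct them explicitly and give a
complete set of canonical invariants. These consist of a homomorphism
$R_\ev\to\vir$, a character and a semisimple quotient of the associated
isotropy algebra, and irreducible projective representations of finitely many
simple finite-dimensional Lie superalgebras determined by these data. Up to a
power of $2$, the rank of the module is the product of the dimensions of these
representations. As in the classical Cartan--Jacobson theorem, the
representations of simple algebras are the input of the classification.

For solvable $R$ we obtain the solution of the problem of \cite{FKR}: the
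non-trivial finite irreducible modules correspond bijectively to the non-zero
weights $\ell\colon R_\ev\to\CC[\la]$, and the module attached to $\ell$ has
rank $2^{\lceil r/2\rceil}$, where $r$ is the rank of an explicit symmetric
matrix (Theorem~\ref{lie}). We also determine which $R$ have a faithful finite
irreducible module (Theorem~\ref{faithful}).

Because of the current algebras, the problem contains that of classifying the
finite-dimensional irreducible modules over an arbitrary Lie superalgebra,
where there is no Levi theorem and the radical need not act by scalars. This
is done in Theorems~\ref{fd} and~\ref{reduced}, which appear to be new in this
generality. The solvable case is due to Kac \cite{K1} and Sergeev \cite{Se}.
Semisimple Lie superalgebras were treated by Cheng \cite{C}, those with
reductive even part by Serganova \cite{Sg}, map superalgebras by Savage
\cite{Sa}, and maximal linear ones by Shchepochkina \cite{Sh}. Our basic tool
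is the irreducibility criterion of Blattner and Dixmier \cite{B,Di}. The idea
of attaching a canonical chain of stabilizers to a linear form is borrowed from
Duflo's version of Mackey theory \cite{Du}. The linear form that makes it work
here is the normalized ordinary trace, which no step of our reduction changes.

Section~\ref{sec.prelim} fixes the terminology and collects the tools.
In Section~\ref{sec.fd} we reduce finite-dimensional modules over any Lie
superalgebra to modules over what we call reduced pairs, and in
Section~\ref{sec.red} we list the latter. Section~\ref{sec.main} contains the
classification of finite irreducible conformal modules. It is applied to
solvable superalgebras in Section~\ref{sec.lie} and to faithful modules in
Section~\ref{sec.faith}.


\section{Basic definitions and tools}\label{sec.prelim}

The ground field is $\CC$. Subalgebras, ideals and modules are
$\ZZ/2\ZZ$-graded, and irreducible modules are counted up to isomorphism and
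reversal of parity. A \emph{character} of $\fg_\ev$ is a linear form vanishing
on $[\fg_\ev,\fg_\ev]$; we extend it by zero to $\fg_\od$. The Grassmann
algebra on $\xi_1,\dots,\xi_n$ is denoted $\wedge(n)$, and its maximal ideal
$\wedge^+$. We often use that an ideal which kills a non-zero vector of an
irreducible module kills the whole module.

\subsection{The annihilation superalgebra}
For Lie conformal superalgebras we follow the notation of \cite{FKR}. Thus
\emph{finite} means finitely generated over $\CC[\d]$, \emph{semisimple} means
without non-zero abelian ideals, and the simple superalgebras \emph{of Cartan
type} are $W_N$, $S_{N,a}$, $\widetilde S_N$, $K_N$ $(N\ne4)$, $K_4'$ and
$CK_6$. A module is \emph{trivial} if the algebra acts by zero.

Let $R$ be a finite Lie conformal superalgebra. Its annihilation superalgebra
$\cA$ is spanned by symbols $a_n$ ($a\in R$, $n\in\ZZ_+$), linear in $a$, with
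\begin{equation*}
(\d a)_n=-na_{n-1},\qquad
[a_m,b_n]=\sum_j\binom mj(a_{(j)}b)_{m+n-j}.
\end{equation*}
Put $\cL=\CC\d\ltimes\cA$, where $[\d,a_n]=-na_{n-1}$. For an ideal $I$ of
$R$, the $a_n$ with $a\in I$ span an ideal $\cA_I$ of $\cL$. We have
$[\d,\cA_I]=\cA_I$, and $\cL/\cA_I$ is the superalgebra attached to $R/I$.

A subspace $U\subset\cL$ is \emph{open} if, for each $a\in R$, it contains
$a_n$ for $n\gg0$. Open subspaces of $\cL_\ev$ are defined in the same way. If
$U$ is open, then it has finite codimension and $\{y\st[\cL,y]\subset U\}$ is
open. A module is \emph{smooth} if the annihilator of every vector is open.
Induction from an open subalgebra preserves smoothness. The formula
$a_\la v=\sum_n\la^na_nv/n!$ identifies $R$-modules with smooth $\cL$-modules
\cite{CK}.

\subsection{Mean characters and induction}
Let $V$ be a non-zero finite-dimensional module over a Lie superalgebra $\fg$.
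Its \emph{mean character} is the character
\begin{equation*}
\chi_V(x)=\tr_V(x)/\dim V,\qquad x\in\fg_\ev.
\end{equation*}
Here the trace and the dimension are the ordinary ones. We write $Z(V)$ for
the ideal of elements that act on $V$ by scalars. These scalars are given by
$\chi_V$, and $\chi_V([\fg,Z(V)])=0$.

If $V$ is irreducible, the image $Q$ of $U(\fg)$ in $\End V$ is a full or a
queer matrix superalgebra. So $d(V):=\dim Q$ equals $(\dim V)^2$ or
$(\dim V)^2/2$. In both cases $Q\otimes Q^{\mathrm{op}}\simeq\End Q$, the
supercenter of $Q$ is $\CC$, and all derivations of $Q$ are inner. For any
associative superalgebra $Q'$, the finite-dimensional irreducible modules over
$Q'$ and over $Q\otimes Q'$ correspond bijectively by
$V'\mapsto V\boxtimes V'$, where $V\otimes V'$ is one or two copies of
$V\boxtimes V'$. The number $d$ is multiplicative under $\boxtimes$.

The Clifford algebra of an odd space $E$ with a non-degenerate symmetric form
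is such a matrix superalgebra, of dimension $2^{\dim E}$. We denote its
irreducible module by $\Spin(E)$. The Clifford algebra contains
$\mathfrak{so}(E)$, which acts on $\Spin(E)$ by traceless operators.

For a subalgebra $\fh\subset\fg$ of finite codimension we normalize induction
by
\begin{equation*}
\ind_\fh^\fg W=\Ind_\fh^\fg(W\otimes\CC_\delta),\qquad
\delta=\tfrac12\str_{\fg/\fh}.
\end{equation*}
This operation is transitive, and $\delta$ vanishes on every ideal of $\fg$
contained in $\fh$. If $\fh\supset\fg_\ev$, then $\ind$ \emph{preserves mean
characters}. Indeed, $\Ind W$ has a $\fg_\ev$-stable filtration whose
associated graded is the tensor product of $W$ with the exterior algebra of
$\fg_\od/\fh_\od$, and the latter has mean character $-\delta$.

\subsection{Ideals and stabilizers}
Let $\fa$ be an ideal of $\fg$, let $S$ be a finite-dimensional irreducible
$\fa$-module, and let $P$ be its annihilator in $U(\fa)$. The
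\emph{stabilizer} of $S$ is the subalgebra
$\fg_S=\{x\in\fg\st[x,P]\subset P\}$. The next lemma is a form of the
criterion of \cite{B}, \cite[Chapter~5]{Di}. We give a proof since $S$ may
have odd endomorphisms.

\begin{lemma}\label{blattner}
Let $\fh\supset\fg_S$ be a subalgebra. Then $\Ind_\fh^\fg$ is a bijection from
the irreducible $\fh$-modules containing $S$ to the irreducible $\fg$-modules
containing $S$, and it preserves their endomorphism algebras. All irreducible
$\fa$-subquotients of these modules are isomorphic to $S$.
\end{lemma}

\begin{proof}
By transitivity we may take $\fh=\fg_S$. An irreducible $\fh$-module then
contains $S$ if and only if $P$ kills it. Let $W$ be any $\fh$-module killed
by $P$, and let $\{x_i\}$ be a homogeneous basis of a complement to $\fh$. The
PBW filtration of $\Ind W$ has quotients $S^k(\fg/\fh)\otimes W$, which are
killed by $P$. An element $p\in P$ maps the $k$-th quotient to the $(k-1)$-st
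by
\begin{equation*}
\sum_i\pm\frac{\d}{\d x_i}\otimes\tau_i(p),\qquad
\tau_i(p)=[x_i,p]+P\in Q=U(\fa)/P.
\end{equation*}
The $\tau_i\colon P\to Q$ are bimodule maps, and they are linearly independent
by the definition of $\fh$. Since $Q\otimes Q^{\mathrm{op}}\simeq\End Q$, any
finitely many of them can be given arbitrary values simultaneously. Hence a
vector of degree $k>0$ is sent by some $p\in P$ to a non-zero vector of degree
$k-1$. Therefore $W$ is the space of all vectors of $\Ind W$ killed by $P$,
and every non-zero submodule of $\Ind W$ meets $W$.

So $\Ind W$ is irreducible if $W$ is, it determines $W$, and it has the same
endomorphisms. Conversely, let $V\supset S$ be an irreducible $\fg$-module and
$W=\{v\in V\st Pv=0\}$. The kernel of $\Ind W\to V$ does not meet $W$. Hence
$V\simeq\Ind W$, and $W$ is irreducible. The last assertion follows from the
filtration.
\end{proof}

In particular, if $V$ is finite-dimensional and irreducible, an irreducible
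submodule of $V$ over an ideal $\fa$ has mean character $\chi_V|_\fa$.

\begin{lemma}\label{nil}
Let $V$ be a finite-dimensional irreducible $\fg$-module, and let $\fn$ be an
ideal whose image in $\End V$ is a nilpotent Lie superalgebra. If
$\chi_V([\fg,\fn])=0$, then $\fn\subset Z(V)$.
\end{lemma}

\begin{proof}
The ideal $\fn'=\fn\cap\Ker\chi_V$ contains $[\fg,\fn]$ and $\fn_\od$. By
Schur's lemma it suffices to show that $\fn'$ kills $V$. Let $S\subset V$ be
an irreducible $\fn'$-submodule. The generalized eigenspaces in $S$ of an even
$x\in\fn'$ are submodules. So $x$ has a single eigenvalue, which is
$\chi_V(x)=0$. Odd elements then act nilpotently as well, and $\fn'S=0$ by
Engel's theorem.
\end{proof}

\subsection{Known results}
We rely on the following facts.

\begin{theorem}[\cite{K1,C}]\label{knownfd}
Let $\fs$ be a finite-dimensional simple Lie superalgebra, and $\fq$ any
finite-dimensional Lie superalgebra.
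\begin{enumerate}
\item The centroid of $\fs$ is $\CC$. Consequently, for a unital
supercommutative superalgebra $O$, the ideals of $\fs\otimes O$ have the form
$\fs\otimes I$ with $I$ an ideal of $O$, and
$\der(\fs\otimes O)=\der\fs\otimes O+1\otimes\der O$.
\item A non-abelian minimal ideal of $\fq$ has the form $\fs\otimes\wedge(n)$
for some $\fs$ and $n$. The image of $\fq$ in $\der\wedge(n)$ contains odd
$D_1,\dots,D_n$ with $D_i\xi_j\equiv\delta_{ij}\bmod\wedge^+$.
\item The bracket of any two odd elements of $\der\fs/\fs$ is zero
\textup{(}see the list in \cite[Proposition~5.1.2]{K1}\textup{)}.
\item If $\fq_\ev$ is solvable, so is $\fq$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{knownconf}
Let $R$ be a finite Lie conformal superalgebra and $M\ne0$ a finite module.
\begin{enumerate}
\item \cite{DK} If $R$ is purely even and solvable, there is a non-zero
$v\in M$ with $a_\la v\in\CC[\la]v$ for all $a\in R$.
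\item \cite[Lemmas 1.4, 1.5, Theorems 4.7, 5.1]{FKR} Let $R$ be semisimple.
Every non-zero ideal contains a minimal one. A minimal ideal is either of
\emph{current type}, that is $\cur(\fs\otimes\wedge(n))$ with $\fs$ simple, or
simple of Cartan type. If there is only one minimal ideal and it is of Cartan
type, then $R$ is simple or $R\simeq K_4$.
\item \cite[Lemma 7.5]{FKR} $M$ has a non-zero submodule which is irreducible
or trivial. Being Noetherian, $M$ therefore has a finite filtration with
irreducible or trivial factors.
\end{enumerate}
\end{theorem}


\section{Finite-dimensional modules over Lie superalgebras}\label{sec.fd}

Here we attach canonical invariants to a finite-dimensional irreducible module
over a Lie superalgebra $\fg$ of any dimension.

\subsection{Pairs and labels}
Let $\chi$ be a character of $\fc_\ev$. A \emph{$\chi$-pair} $(\fc,\fz)$
consists of the Lie superalgebra $\fc$ and an ideal $\fz$ of finite
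codimension with $\chi([\fc,\fz])=0$. The form $B(x,y)=\chi([x,y])$ on
$(\fc/\fz)_\od$ is symmetric and $\fc_\ev$-invariant. Its rank is denoted
$r(\fc)$.

Let $\fa_i/\fz\simeq\fs_i\otimes\wedge(n_i)$, $1\le i\le p$, be the
non-abelian minimal ideals of $\fc/\fz$, and let
$\fn_i/\fz=\fs_i\otimes\wedge^+$. The \emph{successor} $\fc^+$ of the pair is
defined as follows.
\begin{itemize}
\item[(a)] If $\fc/\fz$ has abelian minimal ideals, let $\fa/\fz$ be their sum
and put $\fc^+=\{x\in\fc\st\chi([x,\fa])=0\}$.
\item[(b)] Otherwise $\fc^+$ consists of the $x\in\fc$ that normalize every
$\fn_i$ for which $\chi([\fa_i,\fn_i])=0$.
\end{itemize}
The pair is \emph{reduced} if we are in case (b) and $\fc^+=\fc$. Since
$\fa_i=[\fa_i,\fa_i]+\fz$, the Jacobi identity gives
\begin{equation}\label{commute}
\chi([\fa_i,\fb])=0\quad\text{for every ideal $\fb$ with }
[\fa_i,\fb]\subset\fz.
\end{equation}
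Also, even derivations of $\wedge(n)$ preserve $\wedge^+$. So in both cases
$\fc^+$ is a subalgebra containing $\fc_\ev$, $\fz$ and all the $\fa_i$.

\begin{definition}
Let $\chi$ be a character of $\fg_\ev$, and $\fk$ an ideal of $\fg_\ev$ such
that $\fg_\ev/\fk$ is finite-dimensional and semisimple, possibly zero. For a
subalgebra $\fb\supset\fg_\ev$, let $\fz(\fb)$ be the largest ideal $\fz$ of
$\fb$ with
\begin{equation*}
\fz_\ev\subset\fk,\qquad\chi([\fb,\fz])=0.
\end{equation*}
We call $(\chi,\fk)$ a \emph{label} of $\fg$ if $\fz(\fg)$ has finite
codimension.
\end{definition}

Given a label, put $\fc^0=\fg$ and let $\fc^{j+1}$ be the successor of
$(\fc^j,\fz(\fc^j))$. The ideals $\fz(\fc^j)$ increase. In case (a) we have
$\fa_\ev\subset\fk$, because $\fg_\ev/\fk$ is semisimple, so
$\fc^{j+1}\ne\fc^j$ by the maximality of $\fz(\fc^j)$. Hence the chain ends at
a reduced pair $(\fc,\fz)$, the \emph{reduced pair of the label}. The label is
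\emph{admissible} if $\fk/\fz_\ev$ is solvable. No modules enter these
definitions.

\begin{theorem}\label{fd}
The finite-dimensional irreducible $\fg$-modules $V$ are in canonical
bijection with the triples $(\chi,\fk,W)$, where $(\chi,\fk)$ is an admissible
label with reduced pair $(\fc,\fz)$, and $W$ is a finite-dimensional
irreducible $\fc$-module with $\chi_W=\chi$ and $Z(W)=\fz$. One has
$\chi_V=\chi$ and $Z(V)=\fz(\fg)$, and $\dim V/\dim W$ is a power of $2$.
\end{theorem}

\subsection{Abelian ideals}
Fix a $\chi$-pair $(\fc,\fz)$. For a subalgebra $\fb\supset\fz$, let
$\Irr\fb$ be the set of finite-dimensional irreducible $\fb$-modules with mean
character $\chi|_\fb$ on which $\fz$ acts by scalars.

\begin{lemma}\label{abelian}
Let $\fa/\fz$ be an abelian ideal of $\fc/\fz$. Put
$\fc'=\{x\st\chi([x,\fa])=0\}$ and $E=\fa/(\fa\cap\fc')$. Then
\begin{equation*}
V'\mapsto V=\ind_{\fa+\fc'}^{\fc}\bigl(\Spin(E)\boxtimes V'\bigr)
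\end{equation*}
is a bijection $\Irr\fc'\to\Irr\fc$, and $d(V)=2^{r(\fc)-r(\fc')}d(V')$. An
ideal of $\fc$ contained in $\fc'$ acts on the subspace
$\Spin(E)\boxtimes V'$ of $V$ through its action on $V'$.
\end{lemma}

\begin{proof}
Put $\fz'=\fa\cap\fc'$. The space $E$ is odd and $B$ is non-degenerate on it.
By Lemma~\ref{nil}, $\fz'$ acts by the scalars $\chi$ on every module in
$\Irr\fa$ or $\Irr\fc'$. So $\Irr\fa$ has the single element $S=\Spin(E)$, and
every $V\in\Irr\fc$ contains it. The annihilator $P$ of $S$ is generated by
the $z-\chi(z)$, $z\in\fz'$, and $Q=U(\fa)/P$ is the Clifford algebra of $E$.

The stabilizer of $S$ contains $\fh=\fa+\fc'$. If $x$ stabilizes $S$, then
$[x,\fz']$ kills $S$, so the linear form $\chi([x,\cdot\,])$ on $\fa$ descends
to $E$. It then equals $\chi([a,\cdot\,])$ for some $a\in\fa$, and
$x-a\in\fc'$. Thus $\fc_S=\fh$.

The action of $\fc'$ on $E$ defines a homomorphism
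$\sigma\colon\fc'\to\mathfrak{so}(E)\subset Q$, zero on odd elements and on
$\fz'$, such that $[\sigma(x),a]=[x,a]$ in $Q$. The assignments
$a\mapsto a\otimes1$ and $x\mapsto\sigma(x)\otimes1+1\otimes x$ give an
isomorphism
\begin{equation*}
U(\fh)/U(\fh)P\simeq Q\otimes
\bigl(U(\fc')/(z-\chi(z)\st z\in\fz')\bigr),
\end{equation*}
whose inverse sends $1\otimes x$ to $x-\sigma(x)$. Since $\sigma(x)$ is
traceless and $\ind$ preserves mean characters, Lemma~\ref{blattner} gives the
bijection.

Let $k=\dim\fc/\fh$ and $m=\dim E$, so that $d(V)=2^{2k+m}d(V')$. In the
quotient of $\fc_\od$ by the kernel of $B$, the image of $\fa_\od$ has
dimension $\dim\fc/\fc'=k+m$, and $B$ has rank $m$ on it. So $B$ has rank
$r(\fc)-2k-m$ on the orthogonal complement, which is the image of $\fc'_\od$.

Finally, an ideal $\fb\subset\fc'$ of $\fc$ satisfies $[\fb,\fa]\subset\fz'$,
so both $\sigma$ and $\delta$ vanish on it.
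\end{proof}

\subsection{Passing to the successor}
Let $\Irr^*\fb\subset\Irr\fb$ consist of the modules on which none of the
$\fa_i$ contained in $\fb$ acts by scalars. Since $\fa_i=[\fa_i,\fa_i]+\fz$,
it is equivalent to require that there be no one-dimensional
$\fa_i$-submodule.

\begin{proposition}\label{step}
There is a canonical bijection $\Irr^*\fc^+\to\Irr^*\fc$, $V^+\mapsto V$. One
has $Z(V)\subset Z(V^+)$, and $\dim V/\dim V^+$ is a power of $2$.
\end{proposition}

\begin{proof}
In case (a) use Lemma~\ref{abelian}. Its last assertion applies to the ideals
$\fa_i$ and $Z(V)$.

In case (b) we show that $\ind_{\fc^+}^\fc$ is the required bijection. Put
$\fe=\fz+\sum_i\fa_i$, and let $S$ be an irreducible $\fe$-submodule of a
module in $\Irr^*\fc$ or $\Irr^*\fc^+$, with annihilator $P$. Suppose that
$\chi([\fa_i,\fn_i])=0$. Then $\chi([\fe,\fn_i])=0$ by \eqref{commute}, so
$\fn_i\subset Z(S)$ by Lemma~\ref{nil}. But $\fa_i\not\subset Z(S)$ and
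$\fa_i/\fn_i$ is simple. Hence $\fn_i=\fa_i\cap(P+\CC)$, and $\fc_S$
normalizes $\fn_i$. Thus $\fc_S\subset\fc^+$, and Lemma~\ref{blattner}
applies. The ideal $Z(V)$ lies in $\fc_S$, hence in $Z(V^+)$.
\end{proof}

\subsection{Proof of Theorem~\ref{fd}}
Start with $V$, and put $\chi=\chi_V$, $\fb^0=\fg$, $V^0=V$. As long as the
$\chi$-pair $(\fb^j,Z(V^j))$ is not reduced, let $\fb^{j+1}$ be its successor
and $V^{j+1}=(V^j)^+$. The successor is a proper subalgebra: in case (a),
equality would put $\fa$ into $Z(V^j)$ by Lemma~\ref{nil}. As the $Z(V^j)$
increase, the process ends with some $W=V^N$. Let $\fk/Z(W)_\ev$ be the
radical of $\fg_\ev/Z(W)_\ev$.

We claim that $Z(V^j)=\fz(\fb^j)$ for all $j$. The inclusion $\subset$ is
clear. Suppose it is strict, with $j$ as large as possible. Choose a minimal
ideal $\fa/Z(V^j)$ of $\fb^j/Z(V^j)$ with $\fa\subset\fz(\fb^j)$. Since
$\chi([\fb^j,\fa])=0$, it is non-abelian by Lemma~\ref{nil}. If $j=N$, its
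even part is not solvable by Theorem~\ref{knownfd}(4), contrary to
$\fa_\ev\subset\fk$. If $j<N$, then $\fa$ is an ideal of $\fb^{j+1}$, so
$\fa\subset\fz(\fb^{j+1})=Z(V^{j+1})$, contrary to
$V^{j+1}\in\Irr^*\fb^{j+1}$. This proves the claim. So $(\chi,\fk)$ is an
admissible label, its chain is $\{\fb^j\}$, and $(\chi,\fk,W)$ is a triple as
in the theorem.

Conversely, start with a triple, with chain $\fc^0\supset\dots\supset\fc^N$,
and put $V^N=W$. Suppose that $V^{j+1}$ has been constructed, with mean
character $\chi$ and $Z(V^{j+1})=\fz(\fc^{j+1})$. This ideal contains
$\fz(\fc^j)$. It contains none of the $\fa_i$ of the pair
$(\fc^j,\fz(\fc^j))$. Indeed, otherwise $(\fa_i)_\ev\subset\fk$ and
\begin{equation*}
\chi([\fc^j,\fa_i])=\chi([\fc^j,[\fa_i,\fa_i]])\subset\chi([\fa_i,\fa_i])=0,
\end{equation*}
contrary to the maximality of $\fz(\fc^j)$. So Proposition~\ref{step} yields a
$\fc^j$-module $V^j$ with $\fz(\fc^j)\subset Z(V^j)\subset Z(V^{j+1})$. Then
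$Z(V^j)_\ev\subset\fk$, and hence $Z(V^j)=\fz(\fc^j)$. Put $V=V^0$.

In both constructions $Z(V^j)=\fz(\fc^j)$, and an admissible $\fk$ is
recovered from $Z(W)$. Therefore they are mutually inverse. \qed


\section{Reduced pairs and their modules}\label{sec.red}

In this section we list the modules $W$ of Theorem~\ref{fd}. For a reduced
pair they are exactly the elements of $\Irr^*\fc$. We keep the notation
$\fe=\fz+\sum_i\fa_i$.

\begin{theorem}\label{reduced}
Let $(\fc,\fz)$ be a reduced $\chi$-pair.
\begin{enumerate}
\item For each $i$, either $n_i=0$, or $n_i=1$, $\fs_i$ is a Lie algebra, and
$B$ is a non-zero multiple of the Killing form on $\fs_i\otimes\xi_1$.
\item The modules $W\in\Irr^*\fc$ are in canonical bijection with the tuples
$(U_0,U_1,\dots,U_p)$ of finite-dimensional irreducible representations of the
following kinds:
\begin{itemize}
\item $U_0$ is a representation of the largest semisimple quotient of the Lie
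algebra $(\fc/\fe)_\ev$;
\item if $n_i=0$, then $U_i$ is a projective representation of $\fs_i$ by
traceless operators, with cocycle $B$ and $\dim U_i>1$;
\item if $n_i=1$, then $U_i$ is a representation of the Lie algebra $\fs_i$.
\end{itemize}
Up to a power of $2$, the dimension of $W$ is $\prod_{i=0}^p\dim U_i$.
\end{enumerate}
\end{theorem}

\subsection{Differentiably simple ideals}
If $n_i\ge1$, then $\fn_i$ is not an ideal of $\fc$. In a reduced pair this
forces $\chi([\fa_i,\fn_i])\ne0$. So part (1) follows from the next lemma.

\begin{lemma}
If $\chi([\fa_i,\fn_i])\ne0$ in a $\chi$-pair, then $\fs_i$ is a Lie algebra
and $n_i=1$.
\end{lemma}

\begin{proof}
We drop the index $i$ and the sign $\otimes$. Below $f,g\in\wedge(n)$ are odd,
$h,h'\in\wedge(n)$ are even, $a,b\in\fs_\ev$ and $u,v,w\in\fs_\od$.

Suppose that $\fs_\od\ne0$. By simplicity $[\fs_\od,\fs_\od]=\fs_\ev$ and
$[\fs_\ev,\fs_\od]=\fs_\od$. Invariance of $B$ under $ah$ and under $a$ gives
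\begin{equation*}
B(uh',[a,v]h)=-B([a,u]hh',v)=B(uhh',[a,v]).
\end{equation*}
Hence $B(uh',vh)=\beta_{hh'}(u,v)$, where $\beta_h(u,v)=B(uh,v)$ is a
symmetric $\fs_\ev$-invariant form. Invariance under the even element $uf$
gives
\begin{equation*}
B([u,v]f,bg)=\beta_{fg}(v,[u,b]).
\end{equation*}
The left side is symmetric in $u,v$ and the right side is skew, so both
vanish. Thus $B(af,bg)=0$, and $\beta_h=0$ for $h\in\wedge^+$. Invariance
under $wf$ gives
\begin{equation*}
B(uh,[w,v]f)=-B(v,[w,u]fh).
\end{equation*}
For $h=1$ the left side is therefore skew in $u,v$. It is also symmetric in
$v,w$, so it is zero. The same identity then shows that it is zero for all
$h$. Together these relations give $\chi([\fa,\fn])=0$, a contradiction.

So $\fs$ is a Lie algebra, and $B(af,bg)=\kappa(a,b)\beta(f,g)$ with $\kappa$
the Killing form and $\beta\ne0$. Invariance gives $\beta(hf,g)=\beta(f,hg)$,
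so the kernel of $\beta$ is a $\wedge(n)_\ev$-submodule. By
Theorem~\ref{knownfd} there are odd $x_j\in\fc$ acting on $\fa/\fz$ as
$1\otimes D_j$. Invariance under $ah$ reads
\begin{equation*}
B(aD_j(h),bg)=B(x_j,[a,b]hg).
\end{equation*}
Taking $h=1$, we see that $x_j$ is orthogonal to $\fa_\od$. Hence $D_j(h)$
lies in the kernel of $\beta$ for all $h$. If $n\ge2$, the elements
$D_j(\xi_j\xi_k)\equiv\xi_k\bmod(\wedge^+)^3$, $j\ne k$, generate
$\wedge(n)_\od$ over $\wedge(n)_\ev$, and $\beta=0$. Therefore $n=1$.
\end{proof}

\begin{example}
The case $n_i=1$ does occur. Let $\fs$ be a simple Lie algebra and $U$ an
irreducible finite-dimensional $\fs$-module. On $\Spin(\fs)\otimes U$,
consider the scalars, the Clifford generators, the diagonal action of $\fs$,
and the cubic Dirac operator of Kac--Todorov and Kostant \cite{KT,Ko}. They
span an irreducible Lie superalgebra. Modulo scalars it is
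$\fs\otimes\wedge(1)+\CC\,\d/\d\xi_1$.
\end{example}

\subsection{Proof of Theorem~\ref{reduced}(2)}
Dividing by $\fz\cap\Ker\chi$, we may assume that $\fc$ is finite-dimensional.
The $\fa_i$ then commute, by \eqref{commute}. So $\Irr^*\fe$ consists of the
modules $S=S_1\boxtimes\dots\boxtimes S_p$ with $S_i\in\Irr^*\fa_i$. If
$n_i=0$, the operators $x-\chi(x)$ identify the $S_i$ with the projective
representations $U_i$. If $n_i=1$, then $S_i=\Spin(\fs_i)\otimes U_i$, by
Lemma~\ref{abelian} applied to the ideal $\fn_i$ of $\fa_i$.

Each such $S$ is stabilized by $\fc_\ev$. Indeed, $S$ is a quotient of a
finite-dimensional module $\Ind_{\fe_\ev}^\fe(\CC_\psi\otimes F)$, where
$\psi$ is a character and $F$ is an irreducible module over the semisimple
quotient of $\fe_\ev$. Then $\chi|_\fe-\psi$ is a rational combination of the
mean characters of the composition factors of the $\fe_\ev$-module $\fe_\od$.
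So $\Irr^*\fe$ is countable. For $x\in\fc_\ev$, the connected group
$\exp(\CC\ad x)$ preserves $\chi$ and permutes the annihilators of these
countably many modules. Hence it fixes each of them.

Fix $S$, with annihilator $P$, and put $Q=U(\fe)/P$, $\fh=\fc_S$ and
$\fo=\fh/\fe$. For homogeneous $x\in\fh$ there is a unique $\sigma(x)\in Q$ of
the same parity which induces the derivation $\ad x$ of $Q$ and has
$\tr_S\sigma(x)=\chi(x)\dim S$. On $\fe$, the map $\sigma$ is the natural one.
The element $c(x,y)=\sigma([x,y])-[\sigma(x),\sigma(y)]$ is a scalar. It
depends only on the images of $x,y$ in $\fo$, and taking traces shows that it
vanishes for even $x,y$. In $U(\fh)/U(\fh)P$ the elements $x'=x-\sigma(x)$
supercommute with $Q$ and satisfy $[x',y']=[x,y]'+c(x,y)$.

As in Lemma~\ref{abelian}, it follows that the modules in $\Irr^*\fc$
containing $S$ are, without repetition,
\begin{equation*}
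W=\ind_\fh^\fc(S\boxtimes W'),
\end{equation*}
where $W'$ is a finite-dimensional irreducible projective representation of
$\fo$ by traceless operators, with cocycle $c$.

Since $\fc/\fz$ has no abelian ideals, it embeds into the direct sum of the
$\der(\fa_i/\fz)$. By part (1) and Theorem~\ref{knownfd}(1),(3), we get
$[\fo_\od,\fo_\od]=0$. Apply Lemma~\ref{abelian} to the central extension of
$\fo$ by $c$ and the preimage of $\fo_\od$. It gives
$W'=\Spin(\fo_\od/\Ker c)\otimes U_0$, where $U_0$ is an arbitrary
finite-dimensional irreducible module over $\fo_\ev=(\fc/\fe)_\ev$ with zero
mean character. These are the irreducible modules over its largest semisimple
quotient. \qed


\section{Finite irreducible conformal modules}\label{sec.main}

From now on $R$ is a finite Lie conformal superalgebra.

\subsection{The classification}
Let $\vir=\CC[\d]L$ act on $\CC[\d]v_0$ by $L_\la v_0=\d v_0$. A homomorphism
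$\pi\colon R_\ev\to\vir$, possibly zero, makes this an $R_\ev$-module. Let
$\fp_\pi$ be the annihilator of $v_0$ in $\cL_\ev$. It is an open subalgebra
complementary to $\CC\d$, and it equals $\cA_\ev$ when $\pi=0$.

Every open subalgebra $\fp\subset\cL_\ev$ complementary to $\CC\d$ is
$\fp_\pi$ for a unique $\pi$. Indeed, in $\Ind_\fp^{\cL_\ev}\CC=\CC[\d]v_0$ we
have $a_\la v_0=q_a(\la)\d v_0$ for a polynomial $q_a$, and we put
$\pi(a)=q_a(-\d)L$. Note that $[b_\la b]\ne0$ for all non-zero $b\in\vir$. So
$\pi$ vanishes on abelian subalgebras and on current subalgebras.

\begin{definition}\label{conflabel}
A \emph{label} of $R$ is a triple $(\pi,\chi,\fk)$, where
$\pi\colon R_\ev\to\vir$ is a homomorphism, $\chi$ is a character of $\fp_\pi$
with open kernel, and $\fk$ is an open ideal of $\fp_\pi$ with semisimple
quotient. Its \emph{kernel} $K$ is the largest ideal of $R$ with
$(\cA_K)_\ev\subset\fk\cap\Ker\chi$. The label is \emph{regular} if $R/K$ has
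a non-zero abelian ideal or a minimal ideal of current type.
\end{definition}

To a regular label we attach a subalgebra $\fg$ with
$\cA_K\subset\fg\subset\cL$. The label descends to $R/K$, so it suffices to do
this when $K=0$.
\begin{itemize}
\item[(A)] If $\Rad R\ne0$, let $I$ be the last non-zero term of its derived
series. Put $\fg=\{x\in\cL\st\chi([x,\cA_I])=0\}$.
\item[(B)] If $R$ is semisimple, let $I$ be the sum of its minimal ideals
$I_i=\cur(\fs_i\otimes\wedge(n_i))$ of current type. Then
$\cA_{I_i}=\fs_i\otimes O_i$, where $O_i=\wedge(n_i)[t]$. Let
$\fm_i=(t,\xi_1,\dots,\xi_{n_i})$, and let $\fg$ be the intersection of the
normalizers of the $\fs_i\otimes\fm_i$.
\end{itemize}
In (B) we used that the natural map $\fs_i\otimes O_i\to\cA$ has central
kernel and so is injective. In both cases $\fg$ is open.

\begin{theorem}\label{main}
The non-trivial finite irreducible modules over a finite Lie conformal
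superalgebra $R$ form two disjoint classes.
\begin{enumerate}
\item The non-trivial finite irreducible modules over those quotients of $R$
which are simple of Cartan type or isomorphic to $K_4$.
\item The modules
\begin{equation*}
M(\pi,\chi,\fk;U_0,\dots,U_p)=\ind_\fg^\cL V.
\end{equation*}
Here $(\pi,\chi,\fk)$ is a regular label such that $(\chi,\fk)$ is admissible
for $\fg$, the tuple $(U_0,\dots,U_p)$ is as in Theorem~\ref{reduced} for its
reduced pair, and $V$ is the $\fg$-module given by Theorem~\ref{fd}.
\end{enumerate}
All the modules in \textup{(2)} are irreducible, and different data give
non-isomorphic modules. Such a module has kernel $K$ and is free over
$\CC[\d]$. Up to a power of $2$, its rank is $\prod_i\dim U_i$.
\end{theorem}

\subsection{The inducing subalgebra}
We first check that the statement makes sense. For a label, let
$F(\chi,\fk)$ be the tensor product of $\CC_\chi$ with some faithful
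finite-dimensional irreducible module over $\fp_\pi/\fk$. It is an irreducible
$\fp_\pi$-module with kernel $\fk\cap\Ker\chi$.

\begin{lemma}\label{extend}
Let $\fh\supset\fp_\pi$ be an open subalgebra of $\cL$. A finite-dimensional
smooth $\fp_\pi$-module $F$ extends to a smooth module over an open subalgebra
$\fb\subset\fh$ with $\fb_\ev=\fp_\pi$.
\end{lemma}

\begin{proof}
Let $\fb_\od=\{y\in\fh_\od\st[y,\fh_\od]\subset\Ker F\}$ act by zero.
\end{proof}

\begin{lemma}\label{inducing}
For a regular label, $\fg_\ev=\fp_\pi$ and $\fz(\fg)$ is open. In particular,
$(\chi,\fk)$ is a label of $\fg$.
\end{lemma}

\begin{proof}
We may assume that $K=0$. For the first claim we need $\fp_\pi\subset\fg$ and
$\d\notin\fg$.

In case (A), $(\cA_I)_\ev$ is an abelian ideal of $\fp_\pi$. So
$\fp_\pi\subset\fg$ and $(\cA_I)_\ev\subset\fk$. As $K=0$, we get
$\chi([\d,\cA_I])=\chi(\cA_I)\ne0$, that is, $\d\notin\fg$.

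In case (B) clearly $\d\notin\fg$. Let $\fs_i\otimes J$ be the largest ideal
of $\fs_i\otimes O_i$ with even part in $\fk\cap\Ker\chi$. It is stable under
$\fp_\pi$. The ideal $J$ contains a power of $t$, and it is proper since
$K=0$. So its radical is $\fm_i$. An even derivation preserving $J$ preserves
its radical, hence $\fp_\pi\subset\fg$.

Now extend $F=F(\chi,\fk)$ to $\fb\subset\fg$ by Lemma~\ref{extend}. The
module $\Ind_\fb^\fg F$ is smooth and finite-dimensional. Its kernel is an
open ideal with even part in $\fk\cap\Ker\chi$, so it lies in $\fz(\fg)$.
\end{proof}

\begin{lemma}\label{current}
In case \textup{(B)}, let $S$ be a finite-dimensional irreducible smooth
$\cA_I$-module which is non-trivial on every $\cA_{I_i}$. Then
$\cL_S\subset\fg$.
\end{lemma}

\begin{proof}
Drop the index $i$. The kernel of $S$ in $\fa=\fs\otimes O$ is $\fs\otimes J$,
where $J$ is proper and contains a power of $t$. The nilpotent ideal
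$\fn=\fs\otimes O_\od O$ has even part
$\fs_\ev\otimes O_\od O_\od+\fs_\od\otimes O_\od$. This lies in
$[\fa_\ev,\fa_\ev]$, whether $\fs_\od$ is zero or not. Hence $\chi_S(\fn)=0$,
and $\fn S=0$ by Lemma~\ref{nil}. So $J$ contains all the $\xi_j$.

An element of $\cL_S$ induces a derivation $D$ of $O$ preserving $J$. If $D$
is even, it preserves the radical $\fm$ of $J$. If $D$ is odd, then
$D\xi_j\in J\subset\fm$ and $Dt\in O_\od\subset\fm$, so again it preserves
$\fm$.
\end{proof}

\subsection{Finite-dimensional submodules}

\begin{lemma}\label{findim}
Let $I\ne0$ be an ideal of $R$ which is abelian or has the form $\cur\ff$. A
faithful finite irreducible $R$-module $M$ contains a finite-dimensional
irreducible $\cA_I$-submodule.
\end{lemma}

\begin{proof}
If $I$ is abelian, Theorem~\ref{knownconf}(1) gives a homogeneous common
eigenvector $v$ of $(\cA_I)_\ev$. The odd elements of $\cA_I$ anticommute, and
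a subspace of finite codimension of them kills $v$. So $U(\cA_I)v$ is
finite-dimensional.

For $I=\cur\ff$ we use an argument of \cite{CK}. Let $M_N$ be the
$\cA_I$-submodule of vectors killed by all $a_n$ with $a\in\ff$, $n\ge N$. We
have $M_0=0$. Take the least $N$ with $M_N\ne0$. If
$\sum_{j\le k}\d^jv_j=0$ with $v_j\in M_N$, then applying $a_{N-1+k}$ gives
$a_{N-1}v_k=0$ for all $a\in\ff$, so $v_k=0$. Hence $\CC[\d]\otimes M_N$
embeds into $M$, and $\dim M_N<\infty$.
\end{proof}

\subsection{Ideals of Cartan type}

\begin{lemma}\label{cartan}
If $R$ has a faithful finite irreducible module $M$, then it has at most one
minimal ideal of Cartan type.
\end{lemma}

\begin{proof}
Suppose that $I$ and $I'$ are two such ideals. They commute. There is an even
$L\in I$ such that the $\CC[\d]$-linear operator $D=L_{(0)}-\d$ on $I$ is
algebraic over $\CC$. Indeed, take the Virasoro elements of
\cite[Theorem~6.1]{FKR}, with all free parameters zero. Then $D$ is a multiple
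of the grading operator of $W_N$ for $S_{N,a}$, it is the nilpotent operator
$(\xi_1\cdots\xi_N)_{(0)}$ for $\widetilde S_N$, and it is zero in the other
cases. Choose a finite-dimensional $D$-stable subspace $Y$ generating $I$ over
$\CC[\d]$.

Let $T$ be the action of $L_{(0)}$ on $M$. It is $\CC[\d]$-linear, so
$q(T,\d)=0$ for a non-zero polynomial $q$. Choose $b\in I'$ and $m\in M$ with
$b_\la m\ne0$. Then
\begin{equation*}
q(T,\d+\la)\,b_\la m=b_\la\, q(T,\d)m=0.
\end{equation*}
The leading coefficient in $\la$ shows that a non-zero polynomial in $T$ alone
kills a non-zero vector. So $Tv=\alpha v$ for some $v\ne0$ and
$\alpha\in\CC$. For $a\in Y$ we have $[T,a_\la]=-\la a_\la+(Da)_\la$, whence
\begin{equation*}
\la\,a_\la v=(Da)_\la v+(\alpha-T)\,a_\la v.
\end{equation*}
Choosing $a\in Y$ with $a_\la v$ of maximal degree, we see that
$Y_\la v=0$. So $I$ kills $v$ and therefore $M$, a contradiction.
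\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $M$ be a non-trivial finite irreducible module. Passing to a quotient, we
assume that it is faithful. If $R$ is semisimple and has no minimal ideal of
current type, then $M$ is in class (1), by Lemma~\ref{cartan} and
Theorem~\ref{knownconf}(2).

Otherwise $M$ is not in class (1). Define $I$ as in (A) or (B), and take
$S\subset M$ from Lemma~\ref{findim}. By Lemma~\ref{blattner}, $S$ is unique
up to isomorphism. In case (A), $S$ is one-dimensional, given by a linear form
$\varphi\ne0$, and we put
\begin{equation*}
\fg=\cL_S=\{x\in\cL\st\varphi([x,\cA_I])=0\}.
\end{equation*}
In case (B) the definition of $\fg$ does not involve the label, and
$\cL_S\subset\fg$ by Lemma~\ref{current}. In both cases $\fg$ is open,
$\d\notin\fg$, and $M=\ind_\fg^\cL V$ for a unique irreducible $\fg$-module
$V$ containing $S$. By the PBW theorem,
\begin{equation}\label{pbw}
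M\simeq\CC[\d]\otimes S\bigl(\cL/(\fg+\CC\d)\bigr)\otimes V
\end{equation}
as a $\CC[\d]$-module, where the middle factor is the supersymmetric algebra.
Since $M$ is finite, $\dim V<\infty$ and $\cL_\ev=\CC\d\oplus\fg_\ev$. So
$\fg_\ev=\fp_\pi$ for a unique $\pi$. Theorem~\ref{fd} attaches a triple
$(\chi,\fk,W)$ to $V$. As $V$ is smooth, $(\pi,\chi,\fk)$ is a label of $R$.
In case (A), $\chi$ restricts to $\varphi$.

We show that the kernel $K$ of this label is zero. If not, there is a non-zero
ideal $J\subset K$ with $\cA_J\subset\fg$. In case (A) take $J=K$, since
$\chi([\cA_K,\cA_I])\subset\chi(\cA_K)=0$. In case (B) take a minimal ideal in
$K$; it is one of the $I_i$ or commutes with all of them. Now
$\cA_J\subset\fz(\fg)=Z(V)$ and $\chi(\cA_J)=0$. So $\cA_J$ kills $V$ and
hence $M$, a contradiction. Thus the label is regular, $\fg$ is the subalgebra
attached to it, and $M$ is in class (2).

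Conversely, take data as in (2). The ideal $\cA_K$ lies in
$\fz(\fg)\cap\Ker\chi=\Ker V$, so we may assume that $K=0$. By
Lemma~\ref{inducing}, $V$ is smooth. By the same lemma and \eqref{pbw},
$M=\ind_\fg^\cL V$ is an $R$-module which is free over $\CC[\d]$, with
\begin{equation}\label{rank}
\rk M=2^k\dim V,\qquad k=\dim\cL_\od/\fg_\od.
\end{equation}
In case (A), $\cA_I\subset\fz(\fg)$ acts on $V$ by $\chi$, and $\fg$ is the
stabilizer of this one-dimensional module. In case (B), no $\cA_{I_i}$ kills
$V$, because $(\Ker V)_\ev\subset\fk\cap\Ker\chi$ and $K=0$. So
Lemma~\ref{current} applies to an irreducible $\cA_I$-submodule of $V$. In
both cases $M$ is irreducible by Lemma~\ref{blattner}.

If an ideal $J$ kills $M$, then $\cA_J$ lies in $\fg$ by the PBW theorem and
kills $V$, so $J\subset K=0$. Thus $M$ is faithful, and the first part of the
proof recovers $\fg$ and $V$ from $M$. By Theorems~\ref{fd}
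and~\ref{reduced}, it recovers all the data. These theorems and \eqref{rank}
also give the rank. \qed


\section{Solvable Lie conformal superalgebras}\label{sec.lie}

A \emph{weight} of $R_\ev$ is a linear map $a\mapsto\ell_\la(a)\in\CC[\la]$
which vanishes on the derived algebra of $R_\ev$ and satisfies
$\ell_\la(\d a)=-\la\ell_\la(a)$. Let $x^1,\dots,x^q$ generate $R_\od$ over
$\CC[\d]$, and write
\begin{equation*}
\ell_{\la+\mu}([x^i{}_\la x^j])=\sum_{m,n}b_{(i,m),(j,n)}\,\la^m\mu^n.
\end{equation*}
Denote by $r(\ell)$ the rank of the symmetric matrix $b$. The super version of
the conformal Lie theorem is as follows.

\begin{theorem}\label{lie}
Let $R$ be a finite solvable Lie conformal superalgebra. Its non-trivial
finite irreducible modules are in canonical bijection with the non-zero
weights $\ell$ of $R_\ev$. The module attached to $\ell$ has the form
$\CC[\d]\otimes U$, where $R_\la U\subset U[\la]$ and
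\begin{equation*}
\dim U=2^{\lceil r(\ell)/2\rceil},\qquad
\tr_U a_\la=\ell_\la(a)\dim U\quad(a\in R_\ev).
\end{equation*}
\end{theorem}

We prove a more general statement.

\begin{proposition}\label{even}
Suppose that $R_\od\subset\Rad R$. There is a canonical bijection
$N\mapsto M$ between the non-trivial finite irreducible modules over $R_\ev$
and over $R$. If $N$ is pulled back from $\vir$, then $M=N$ with $R_\od$
acting by zero. Otherwise $M$ and $N$ have the same label $(\pi,\chi,\fk)$,
and
\begin{equation*}
\rk M=2^{\lceil r/2\rceil}\rk N,
\end{equation*}
where $r$ is the rank of the form $\chi([x,y])$ on $\cA_\od$.
\end{proposition}

\begin{proof}
The algebras $R$ and $R_\ev$ have the same semisimple quotients. Hence they
have the same modules of class (1), and these come from $\vir$. They also have
the same labels. Let $K$ and $K^0$ be the kernels of a label in $R$ and in
$R_\ev$. If $R/K$ or $R_\ev/K^0$ is semisimple, then $K^0$ contains all
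brackets of odd elements, and so $K=K^0\oplus R_\od$. Hence the regular labels
are the same too.

Fix a regular label of $R$. The odd part of any subalgebra of $\cL$ lies in a
solvable ideal of that subalgebra. So every step in the chain of $(\chi,\fk)$
is of type (a), and the reduced pair has $\fc_\od\subset\fz$. Then
$\chi([\fc,\fc])=0$ and $\fz=\fk\oplus\fc_\od$. So the label is admissible,
and $W$ runs over the tensor products of $\CC_\chi$ with the faithful
irreducible modules over $\fp_\pi/\fk$. The same holds for $R_\ev$, with
$\rk N=\dim W$. Theorem~\ref{main} now gives the bijection.

Since $r(\fc)=0$, Lemma~\ref{abelian} gives $d(V)=2^{r(\fg)}(\dim W)^2$, that
is, $\dim V=2^{\lceil r(\fg)/2\rceil}\dim W$. In case (A), $\fg_\od$ is the
orthogonal complement of an isotropic subspace of $\cA_\od$, so
$r=r(\fg)+2k$ with $k$ as in \eqref{rank}. In case (B), $R_\od\subset K$ and
$r=r(\fg)=k=0$. The rank formula follows from \eqref{rank}.
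\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
For solvable $R$, class (1) is empty, $\pi=0$ and $\fk=\fp_\pi=\cA_\ev$. A
label is regular if and only if $K\ne R$, that is, $\chi\ne0$. The formula
$\ell_\la(a)=\sum_n\chi(a_n)\la^n/n!$ identifies these characters with the
non-zero weights. We have $\chi([x^i_m,x^j_n])=m!\,n!\,b_{(i,m),(j,n)}$, so
$r=r(\ell)$. Apply Proposition~\ref{even} and take $U=\ind_\fg^\cA V$, which
has mean character $\chi$.
\end{proof}

\begin{example}
Let $R=\CC[\d]x\oplus\CC[\d]z$, with $x$ odd, $z$ even and central, and
$[x_\la x]=z$. A weight is given by an arbitrary polynomial
$f(\la)=\ell_\la(z)$. If $\deg f=m$, the coefficient matrix of $f(\la+\mu)$
has rank $m+1$. So each non-zero $f$ gives exactly one irreducible module, of
rank $2^{\lceil(m+1)/2\rceil}$. In contrast with finite-dimensional solvable
Lie superalgebras, the sizes of the irreducible modules over a fixed $R$ can
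be unbounded.
\end{example}


\section{Faithful irreducible modules}\label{sec.faith}

The conformal Cartan--Jacobson theorem of \cite{DK} lists the finite Lie
conformal algebras with a faithful finite irreducible module. The next result
reduces the same question for superalgebras to that list.

\begin{theorem}\label{faithful}
A finite Lie conformal superalgebra $R\ne0$ has a faithful finite irreducible
module if and only if $R_\ev$ has a finite irreducible module $N$ such that
$\Ker N\oplus R_\od$ contains no non-zero ideal of $R$.
\end{theorem}

\begin{proof}
Let $N$ be such a module. It is non-trivial, and
$N=\Ind_{\fp_\pi}^{\cL_\ev}F$ for some $\pi$ and some finite-dimensional
smooth $F$. In class (2) this is part of Theorem~\ref{main}. In class (1) it
holds because a non-trivial finite irreducible $\vir$-module is $\CC[\d]v$
with $L_\la v=(\d+\alpha+\Delta\la)v$ \cite{CK}. Extend $F$ to $\fb\subset\cL$
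by Lemma~\ref{extend}. Then $\Ind_\fb^\cL F$ is a finite $R$-module containing
$N$. By Theorem~\ref{knownconf}(3), $N$ is an $R_\ev$-subquotient of a finite
irreducible $R$-module $M$. The kernel of $M$ lies in $\Ker N\oplus R_\od$, so
it is zero.

Conversely, let $M$ be faithful. If it is in class (1), then $R$ has a unique
minimal ideal $I$, and $I_\ev$ is not solvable. So $I_\ev$ acts non-trivially
on some irreducible factor $N$ of a filtration of the $R_\ev$-module $M$ as in
Theorem~\ref{knownconf}(3). This $N$ has the required property.

If $M$ is in class (2), its label has $K=0$. Put $F=F(\chi,\fk)$ and
$N=\Ind_{\fp_\pi}^{\cL_\ev}F$. With $I$ as in (A) or (B), the ideal
$(\cA_I)_\ev$ of $\cL_\ev$ lies in $\fp_\pi$ and acts non-trivially on $F$.
Let $S\subset F$ be an irreducible submodule over this ideal. Since $F$ is
finite-dimensional, Lemma~\ref{blattner} shows that $\fp_\pi$ stabilizes $S$.
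The kernel of $S$ contains $a_n$ for $a\in I_\ev$ and $n\gg0$, and it is a
proper subspace of $(\cA_I)_\ev$, so it is not $\d$-stable. Hence the
stabilizer of $S$ in $\cL_\ev$ is $\fp_\pi$, and $N$ is irreducible. If $J$ is
an ideal of $R$ with $J_\ev\subset\Ker N$, then
$(\cA_J)_\ev\subset\Ker F=\fk\cap\Ker\chi$. So $J\subset K=0$.
\end{proof}


\end{document}
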